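\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\begin{document}

\begin{center}
{\Large OPTIMAL BOUNDS ON THE ISGUR-WISE FORM FACTOR\\[2mm]
OF THE $\Lambda_b \to \Lambda_c + \ell \bar{\nu}_{\ell}$ DECAY}\\[6mm]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent We determine how strongly low-recoil information constrains the Isgur-Wise form factor $\xi(\omega)$ of the decay $\Lambda_b \to \Lambda_c + \ell \bar{\nu}_{\ell}$ in the rest of the physical region. We assume only that $\xi$ is a positive-definite overlap. This follows from the heavy-quark sum rules when hard gluons are neglected, and it holds in the light-front quark model for every wave function. Under an explicit condition on the input, one value of $\xi$ at finite recoil and an upper limit on its slope confine $\xi$ between two elementary functions. Both are allowed form factors, so the bounds are optimal. The result extends to any number of zero-recoil derivatives. With the slope and an upper limit on the curvature as input, we obtain the exact ranges of the branching ratio, the asymmetries $a_L$ and $a_T$ and the ratio $R_{L/T}$, first-order power corrections included. In three examples with $\xi(1.2)$ and the slope limit taken from published curves, the freedom left in these four quantities is at most about $\pm 2\%$, $\pm 0.002$, $\pm 0.002$ and $\pm 0.03$, respectively.
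\end{abstract}

\section{Introduction}

When the $b$ and $c$ quarks are treated as infinitely heavy, the six vector and axial form factors of the transition $\Lambda_b \to \Lambda_c$ reduce to the Isgur-Wise ($IW$) function $\xi(\omega)$, where $\omega = v \cdot v'$ is the product of the baryon four-velocities \cite{iw}. The symmetry fixes $\xi(1) = 1$ and leaves the shape open. Cardarelli and Simula \cite{cs} proposed that lattice results at low recoil suffice to control this shape up to the end of the spectrum, $\omega_{th} \simeq 1.43$. Their evidence was a numerical study of two families of light-front ($LF$) wave functions, from which they predicted the branching ratio, the longitudinal and transverse asymmetries $a_L$ and $a_T$, and the ratio $R_{L/T}$ of longitudinal to transverse rates.

Since then the spectrum has been measured \cite{lhcb}, and the form factors have been computed on the lattice at the physical heavy-quark masses \cite{dlm,meinel}. They have also been fitted with second-order power corrections \cite{blrs,bpr}, with $\xi$ represented by a truncated series. Two kinds of constraints on $\xi$ itself avoid both models and truncations. Dispersion relations restrict its slope and curvature \cite{gupta}. The heavy-quark sum rules were shown by Le Yaouanc, Oliver and Raynal \cite{lor1,lor2} to be equivalent to an integral representation with a positive measure. These authors deduced inequalities among the derivatives at zero recoil. For $\rho^2 = -\xi'(1)$ and $\sigma^2 = \xi''(1)$ they found
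\begin{equation}
\sigma^2 \geq \tfrac{3}{5} \rho^2 (1 + \rho^2), \label{eq:lor}
\end{equation}
and they proved that equality determines $\xi$ completely. To our knowledge, the values that this representation allows at finite recoil, for general input, have not been determined.

In this work we find them. Suppose that $\xi(\omega_1)$ is known at one point and that $\rho^2 \leq \bar\rho^2$. We construct two elementary functions $\xi_\pm$ such that
\begin{equation}
\xi_- \leq \xi \leq \xi_+ \quad (\omega \geq \omega_1), \qquad
\xi_+ \leq \xi \leq \xi_- \quad (\omega \leq \omega_1). \label{eq:window}
\end{equation}
Both satisfy all the hypotheses, so that no narrower window follows from them. For $\omega_1 = 1.2$ the result covers the whole physical region provided $\bar\rho^2 < 6.8\,[1 - \xi(1.2)]$. It is a case of a comparison principle that accommodates any number of derivatives and also yields optimal bounds on the four observables of Ref. \cite{cs}. The extrapolation proposed there thus becomes a theorem, valid for every $LF$ wave function and beyond the quark model.

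The method descends from the Chebyshev-Markov bounds by Gauss and Radau quadrature \cite{ks}. Those bounds require a derivative of the integrand to keep one sign on the whole support of the measure, which fails here because the integrand oscillates. The main new step is an inequality that controls all the oscillations. Our lowest-order bound is an analogue, on the hyperboloid of velocities, of the Mandelstam-Tamm bound on a survival amplitude \cite{mt}.

Our results concern the uncertainty due to the shape of $\xi$. They do not reduce the errors of the input or of the heavy-quark expansion, and our numerical examples do not replace the lattice predictions of Ref. \cite{meinel}.

\section{Spectral Representation of the Isgur-Wise Form Factor}

Put $\omega = \cosh\tau$ and define, for real $y$,
\begin{equation}
S_y(\tau) = \frac{\sin(\sqrt{y}\,\tau)}{\sqrt{y}}, \qquad
\varphi_y(\omega) = \frac{S_y(\tau)}{\sinh\tau}.
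\end{equation}
These functions are entire in $y$, with $\varphi_0 = \tau/\sinh\tau$ and $\varphi_{-1} = 1$. We use the following result of Ref. \cite{lor2}. Let $\xi(v \cdot v')$ be the overlap of a normalised spin-zero state boosted to $v$ with the same state boosted to $v'$, in a unitary representation of the Lorentz group. Then
\begin{equation}
\xi(\omega) = \int_{y \geq y_0} d\nu(y)\, \varphi_y(\omega), \label{eq:rep}
\end{equation}
where $\nu$ is a probability measure and $y_0 = -1$. Conversely, every such measure defines an overlap. The values $y \geq 0$ label the principal series, $-1 < y < 0$ the supplementary series and $y = -1$ the trivial representation. We call the functions (\ref{eq:rep}) {\em admissible}. Their derivatives are
\begin{equation}
(-1)^n \xi^{(n)}(1) = \frac{2^n n!}{(2n+1)!} \int d\nu(y) \prod_{i=1}^n (y + i^2). \label{eq:der}
\end{equation}
Giving the first $n$ derivatives therefore amounts to giving the moments $M_j = \int y^j d\nu$ for $j \leq n$. In particular $3\rho^2 = M_1 + 1$ and $15\sigma^2 = M_2 + 5M_1 + 4$. Moments are taken to be finite whenever they are used.

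Admissibility follows from the sum rules when hard gluons are neglected \cite{lor2}. Beyond that approximation $\xi$ depends on the renormalisation scheme, and its admissibility is an assumption. The same assumption is made whenever a quark-model overlap is multiplied by short-distance coefficients.

Let us locate the $LF$ model within this class. In the heavy-quark limit it coincides with the Bakamjian-Thomas model, whose $IW$ function can be written as (see Section 3 of Ref. \cite{blmo})
\begin{equation}
\xi(v \cdot v') = \int du\, du'\; \Psi^*(v'; u, u')\, \Psi(v; u, u')\, W. \label{eq:lf}
\end{equation}
Here $u$ and $u'$ are the four-velocities of the light quarks and $du = d^3u/u^0$. We allow $\Psi$ to be any normalised function of $u \cdot v$, $u' \cdot v$ and $u \cdot u'$. The factor $W = \frac12 {\rm Tr}[D(u) D^\dagger(u')]$ is the spin-singlet matrix element of the two Wigner rotations. It is continuous, obeys $|W| \leq 1$ and equals $1$ at $u = u'$. Being an overlap of states of two free particles, Eq. (\ref{eq:lf}) is admissible.

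Consider first a single scalar particle with normalised wave function $f(u \cdot v)$. Let $\hat f(k)$ be the unitary sine transform of $\sqrt{4\pi} \sinh\eta\, f(\cosh\eta)$. The average of $\varphi_y(u \cdot v')$ over the sphere $u \cdot v = \cosh\eta$ is $\varphi_y(\cosh\eta)\varphi_y(\omega)$, by the product formula for spherical functions. Hence
\begin{equation}
\int du\, f^*(u \cdot v') f(u \cdot v) = \int_0^\infty dk\, |\hat f(k)|^2\, \varphi_{k^2}(\omega). \label{eq:scalar}
\end{equation}
By the Cauchy-Schwarz inequality in $u'$, the modulus of (\ref{eq:lf}) is at most the overlap (\ref{eq:scalar}) with $f^2 = \int du' |\Psi|^2$. Since $|\varphi_{k^2}| \leq \varphi_0$, every $LF$ wave function gives
\begin{equation}
|\xi(\omega)| \leq \tau / \sinh\tau. \label{eq:ceiling}
\end{equation}
A similar ceiling is known for mesons \cite{lor3}. Any weight at $y < 0$ would make $\xi \sinh\tau$ grow exponentially, so the $LF$ model obeys Eq. (\ref{eq:rep}) with $y_0 = 0$.

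Conversely, take $\Psi = f(\bar u \cdot v)\, g(u \cdot u')$, where $\bar u$ is the unit vector along $u + u'$ and $g$ is bounded and supported near $u \cdot u' = 1$. By Lorentz invariance $g$ can be normalised so that $|g|^2 du\, du'$ induces the measure $d\bar u$. When the support of $g$ shrinks, Eq. (\ref{eq:lf}) tends to Eq. (\ref{eq:scalar}) by dominated convergence. Moreover, the measures $|\hat f|^2 dk$ approximate weakly any probability measure on $y \geq 0$. Thus every admissible function with $y_0 = 0$ is a pointwise limit of $LF$ form factors, and the ceiling (\ref{eq:ceiling}) is sharp. It equals $0.877$ at $\omega_{th}$. The smaller maximum found in Ref. \cite{cs}, about $0.72$, is a property of the trial functions used there.

\section{The Isgur-Wise Form Factor and the Low-Recoil Input}

We work on an interval $0 < \tau \leq T$ and call $y$ {\em regular} if $yT^2 < \pi^2$, so that $S_y$ is positive on it. For the whole decay region $T = \ln(M_{\Lambda_b}/M_{\Lambda_c}) \simeq 0.901$ and $\pi^2/T^2 \simeq 12.2$. Regularity will be required of a few numbers computed from the input. The unknown measure $\nu$ may extend to infinity.

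Write $(f * g)(\tau) = \int_0^\tau ds\, f(\tau - s) g(s)$. The Laplace transform of $S_y$ is $1/(p^2 + y)$, whence
\begin{equation}
S_y = S_a - (y - a)\, S_a * S_y, \qquad
R_a \equiv -\partial_a S_a = S_a * S_a. \label{eq:res}
\end{equation}
Iterating the first identity gives Newton's interpolation formula
\begin{equation}
S_y = P_{m-1}(y; \tau) + (-1)^m \prod_{i=1}^m (y - y_i)\; S_{y_1} * \cdots * S_{y_m} * S_y, \label{eq:newton}
\end{equation}
where $P_{m-1}$ is a polynomial in $y$ of degree at most $m - 1$, and $P_{-1} = 0$. The following two properties, valid for regular $a$, are proved in the Appendix. Monotonicity refers to the variable $\tau$.

\begin{itemize}
\item[(A)] For {\em every} real $y$ the ratio $(S_y - S_a)/R_a$ is non-decreasing. Its limit at $\tau = 0$ is $a - y$.
\item[(B)] Let $f$ and $g$ be continuous on $[0, T]$, with $g > 0$ for $\tau > 0$. Then $(S_a * g)/S_a$ is non-decreasing. If $f/g$ is non-decreasing, so is $(S_a * f)/(S_a * g)$.
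\end{itemize}

Fix $y_0 = -1$, or $y_0 = 0$ for the $LF$ model. A {\em comparison function} $\xi_N$ of order $N \geq 2$ is an admissible function whose measure $\nu_N$ is carried by $\lfloor N/2 \rfloor$ points above $y_0$ and, for odd $N$, by $y_0$ as well. We list these nodes as $y_1 \leq \cdots \leq y_N$, counting $y_0$ once and the others twice, so that $y_{N-1} = y_N \equiv a$. We denote the moments of $\nu_N$ by $M_j^*$ and put
\begin{equation}
p(y) = \prod_{i=1}^{N-2} (y - y_i), \qquad G = S_{y_1} * \cdots * S_{y_N}.
\end{equation}
Because of the double counting, $p(y) \geq 0$ for $y \geq y_0$.

Let $a$ be regular, and let $\xi$ be any admissible function with
\begin{equation}
M_j = M_j^* \quad (j < N - 2), \qquad \Delta \equiv M_{N-2}^* - M_{N-2} \geq 0. \label{eq:match}
\end{equation}
Integrate Eq. (\ref{eq:newton}) with $m = N - 2$ against $\nu - \nu_N$. The polynomial drops out. Since $p$ vanishes at all nodes other than $a$, one has $\int p\, S_y\, d\nu_N = S_a \int p\, d\nu_N$. Since $p$ is monic, $\int p\, d\nu_N = \int p\, d\nu + \Delta$. Therefore
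\begin{align}
(-1)^N (\xi - \xi_N) \sinh\tau &= S_{y_1} * \cdots * S_{y_{N-2}} * f, \label{eq:diff} \\
f &= \int d\nu(y)\, p(y)\, (S_y - S_a) - \Delta\, S_a. \label{eq:f}
\end{align}
The ratio $f/R_a$ is non-decreasing. For the integral this follows from (A) and $p \geq 0$. For the last term it follows from (B) with $g = S_a$. We now convolve numerator and denominator with $S_{y_1}, \ldots, S_{y_{N-2}}$, using (B) each time, and arrive at the comparison principle:
\begin{equation}
Q(\tau) \equiv (-1)^N\, \frac{(\xi - \xi_N) \sinh\tau}{G(\tau)}
\quad \mbox{is non-decreasing on } (0, T]. \label{eq:main}
\end{equation}

It has two consequences. First, $G$ is positive, so a zero of $Q$ fixes the sign of $\xi - \xi_N$ on either side of it.

\medskip
\noindent (I) {\em Let $y_N$ be regular, let Eq. (\ref{eq:match}) hold, and let $\xi(\omega_1) = \xi_N(\omega_1)$ at some $\omega_1 \in (1, \cosh T]$. Then $(-1)^N (\omega - \omega_1)(\xi - \xi_N) \geq 0$ for $1 \leq \omega \leq \cosh T$.}
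\medskip

Second, suppose that $\Delta = 0$ and $M_{N-1} \leq M_{N-1}^*$. The polynomial $p(y)(a - y)$ vanishes at all the nodes, so (A) gives
\[
f/R_a \geq \int d\nu\, p(y)(a - y) = M_{N-1}^* - M_{N-1} \geq 0,
\]
and hence $Q \geq 0$. By (B), $G/S_{y_1}$ is non-decreasing. By (B) and Eq. (\ref{eq:res}), each $S_{y_i}/S_{y_1}$ is non-increasing, and so is their positive average $\xi_N \sinh\tau / S_{y_1}$. Thus $(-1)^N(\xi/\xi_N - 1) = Q \cdot G/(\xi_N \sinh\tau)$ is a product of two non-negative, non-decreasing functions.

\medskip
\noindent (II) {\em Let $y_N$ be regular, $M_j = M_j^*$ for $j \leq N - 2$, and $M_{N-1} \leq M_{N-1}^*$. Then $(-1)^N (\xi/\xi_N - 1)$ is non-negative and non-decreasing for $1 \leq \omega \leq \cosh T$.}
\medskip

When the first $N - 1$ derivatives are given, the measure $\nu_N$ that reproduces them is the Gauss quadrature rule of $\nu$ for even $N$ and the Radau rule for odd $N$ \cite{ks}. If its nodes are regular, it gives the optimal lower bound for even $N$ and the optimal upper bound for odd $N$.

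From now on we take $y_0 = -1$, which is the weaker hypothesis. For a given slope $\rho^2 > 0$ and $\sigma^2 \leq \bar\sigma^2$, Eq. (\ref{eq:der}) yields
\begin{equation}
\xi_2 = \varphi_{3\rho^2 - 1}, \qquad
\xi_3 = 1 - \frac{3\rho^2}{1 + b}\,(1 - \varphi_b), \qquad
b = \frac{5\bar\sigma^2}{\rho^2} - 4. \label{eq:xi23}
\end{equation}
By Eq. (\ref{eq:lor}) we have $b \geq 3\rho^2 - 1$, so $\xi_3$ is admissible. If $b$ is regular, (II) gives
\begin{equation}
0 < \xi_2 \leq \xi \leq \xi_3, \qquad
\xi/\xi_2 \mbox{ and } \xi_3/\xi \mbox{ non-decreasing}. \label{eq:sc}
\end{equation}
Both $\xi_2$ and $\xi_3$ agree with the input. The statements involving only $\xi_2$ need no curvature, and hold in the whole decay region for $\rho^2 < 4.38$.

The Appendix adds two facts for the case in which the first $N - 1$ derivatives match exactly. The inequality $(-1)^N(\xi - \xi_N) \geq 0$ persists as long as $y_N \tau^2 \leq z_N^2$, where $z_N = \pi,\ 4.49,\ 5.76, \ldots$ is the first positive zero of the Bessel function $J_{N - 3/2}$. Also, with no condition on the nodes,
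\begin{equation}
|\xi - \xi_N| \leq \frac{\tau^{2N}}{(2N+1)!} \int d\nu(y) \prod_{i=1}^N (y - y_i). \label{eq:err}
\end{equation}
For $N = 2$ the right-hand side is $[\sigma^2 - \frac35 \rho^2(1 + \rho^2)]\,\tau^4/8$. This extends the uniqueness result of Ref. \cite{lor2} to the case in which Eq. (\ref{eq:lor}) is only nearly saturated.

Let us now derive the window (\ref{eq:window}). The input is $\xi(\omega_1) = \xi_1$, with $0 < \xi_1 < 1$ and $\omega_1 = \cosh\tau_1 \leq \cosh T$, together with $\rho^2 \leq \bar\rho^2$. Define $y_\pm$ in the interval $-1 < y < \pi^2/\tau_1^2$ by
\begin{equation}
\varphi_{y_-}(\omega_1) = \xi_1, \qquad
\frac{1 - \varphi_{y_+}(\omega_1)}{1 + y_+} = \frac{1 - \xi_1}{3\bar\rho^2}, \label{eq:ypm}
\end{equation}
and put
\begin{equation}
\xi_-(\omega) = \varphi_{y_-}(\omega), \qquad
\xi_+(\omega) = 1 - w + w\,\varphi_{y_+}(\omega), \qquad
w = \frac{3\bar\rho^2}{1 + y_+}. \label{eq:xipm}
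\end{equation}
On that interval $R_y > 0$, so $\varphi_y(\omega_1)$ decreases strictly from $1$ to $0$ and $y_-$ exists and is unique. If $3\rho^2 - 1$ were smaller than $y_-$, (II) with $N = 2$ and $T = \tau_1$ would give $\xi_1 \geq \varphi_{3\rho^2 - 1}(\omega_1) > \xi_1$. Hence a single value of $\xi$ bounds the slope from below:
\begin{equation}
\rho^2 \geq (1 + y_-)/3. \label{eq:slope}
\end{equation}

By Eq. (\ref{eq:res}), the left-hand side of the second equation in (\ref{eq:ypm}) equals $(S_{-1} * S_y)(\tau_1)/\sinh\tau_1$ at $y = y_+$. This function also decreases strictly in $y$, and by Eq. (\ref{eq:slope}) its value at $y_-$ is at least the right-hand side. A regular solution $y_+ \geq y_-$ therefore exists exactly when
\begin{equation}
\bar\rho^2 < \frac{(1 + Y)(1 - \xi_1)}{3\,[1 - \varphi_Y(\omega_1)]}, \qquad Y = \frac{\pi^2}{T^2}. \label{eq:cond}
\end{equation}
For $\omega_1 = 1.2$ and the whole decay region the right-hand side is $6.82\,(1 - \xi_1)$. Finally, $w = (1 - \xi_1)/[1 - \varphi_{y_+}(\omega_1)] \leq 1$, so $\xi_+$ is admissible.

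Under condition (\ref{eq:cond}), statement (I) with $N = 2$ and $N = 3$ is precisely Eq. (\ref{eq:window}). Both $\xi_-$ and $\xi_+$ equal $\xi_1$ at $\omega_1$, and their slopes, $(1 + y_-)/3$ and $\bar\rho^2$, respect the limit. Both edges of the window are thus attained at every recoil.

Table 1 gives three examples with $\omega_1 = 1.2$, all satisfying Eq. (\ref{eq:cond}). Sets A and B take the value and the slope from the polynomial fits to the lower and upper curves of Ref. \cite{cs}. These two numbers alone fix $\xi(\omega_{th})$ to $\pm 4\%$ and $\pm 0.5\%$, respectively. Set C takes the value from the central quadratic fit of Ref. \cite{blrs}, for which $\rho^2 = 2.04 \pm 0.08$ and $\sigma^2 = 3.16 \pm 0.38$, and places $\bar\rho^2$ two standard deviations above the fitted slope. It is only illustrative, since the coefficients of a fitted parabola need not be the true derivatives. For this value of $\xi_1$, Eq. (\ref{eq:slope}) requires $\rho^2 \geq 2.05$, so the fitted slope lies at the edge of the allowed range.

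\section{Bounds on the $\Lambda_b \to \Lambda_c + \ell \bar{\nu}_{\ell}$ Observables}

Let $\epsilon_Q = \Lambda/2m_Q$, where $\Lambda$ is the energy of the light cloud. At first order in $\epsilon_Q$ each form factor is a known function times $\xi$, once the kinetic correction is absorbed into $\xi$ \cite{blrs}. This redefinition preserves admissibility to the same order. Indeed, the kinetic operator changes the state of the cloud into $\psi_Q = \psi_0 + \epsilon_Q \psi_1$. The overlaps being real, that of $\psi_c$ with the boosted $\psi_b$ differs only at second order from the diagonal overlap of $(\psi_b + \psi_c)/2$. The input is understood to refer to the redefined function, and no estimate of the subleading function $\chi(\omega)$ of Ref. \cite{cs} is needed.

For massless leptons the longitudinal and transverse rates and asymmetries ($X = L, T$) are
\begin{equation}
\Gamma_X = \Gamma_0 \int d\tau\, (V_X^2 + A_X^2)\, \xi^2 \sinh^2\tau, \qquad
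a_X = -\frac{2\Gamma_0}{\Gamma_X} \int d\tau\, V_X A_X\, \xi^2 \sinh^2\tau,
\end{equation}
with $\Gamma_0 = G_F^2 |V_{cb}|^2 M_{\Lambda_b}^2 M_{\Lambda_c}^3 / 24\pi^3$ and $R_{L/T} = \Gamma_L/\Gamma_T$. The integrals run from zero recoil to any $\omega_{max} \leq \omega_{th}$. Put
\begin{gather*}
r = M_{\Lambda_c}/M_{\Lambda_b}, \qquad \kappa = \frac{1 + r}{1 - r}, \qquad
t = \frac{\omega - 1}{\omega + 1}, \qquad s = \kappa^2 t \in [0, 1], \\
\epsilon = \epsilon_c + \epsilon_b, \qquad \delta = \frac{\epsilon_c - \epsilon_b}{\kappa}, \qquad
\hat q^2 = \frac{q^2}{M_{\Lambda_b}^2} = (1 - r)^2\, \frac{1 - s}{1 - t}.
\end{gather*}
Inserting the first-order form factors into the helicity amplitudes \cite{korner,cs} gives
\begin{align}
V_L &= (1 + r)\sqrt{\omega - 1}\,(1 + \delta), &
A_L &= (1 - r)\sqrt{\omega + 1}\,(1 + \delta s), \nonumber \\
V_T &= \sqrt{2\hat q^2(\omega - 1)}\,(1 + \epsilon), &
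A_T &= \sqrt{2\hat q^2(\omega + 1)}\,(1 + \epsilon t). \label{eq:amp}
\end{align}
We take $0 \leq \epsilon_b \leq \epsilon_c$ and $\epsilon \leq 1/2$. With $m_Q = M_{\Lambda_Q} - \Lambda$ this covers $0 \leq \Lambda \leq 1$ GeV.

Each of $-a_L$, $-a_T$ and $R_{L/T}$ has the form
\begin{equation}
O[\xi] = \int dm\; o\, \xi^2 \Big/ \int dm\; \xi^2,
\end{equation}
where the positive measure $dm(\tau)$ and the function $o(\tau)$ do not depend on $\xi$. We show that $o$ is increasing in all three cases. For the asymmetries $o = 2x/(1 + x^2)$, with
\[
x = \frac{V_L}{A_L} = \frac{(1 + \delta)\sqrt{s}}{1 + \delta s}
\qquad \mbox{or} \qquad
x = \frac{V_T}{A_T} = \frac{(1 + \epsilon)\sqrt{t}}{1 + \epsilon t}.
\]
Both expressions increase and stay within $[0, 1]$, so $o$ increases. For $R_{L/T}$,
\[
o = \frac{1 - t}{2(1 - s)} \cdot \frac{(1 + \delta)^2 s + (1 + \delta s)^2}{1 + c\,t + \epsilon^2 t^2},
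\qquad c = 1 + 4\epsilon + \epsilon^2.
\]
The logarithmic $t$-derivative of the first factor is $(\kappa^2 - 1)/[(1 - s)(1 - t)] > 4.6$. In the second factor the numerator increases, while the logarithmic derivative of the denominator is at most $c \leq 3.25$. Again $o$ increases.

For two positive functions $\xi$ and $\tilde\xi$, the difference $O[\xi] - O[\tilde\xi]$ is a positive multiple of
\[
\iint_{\tau' < \tau} dm(\tau)\, dm(\tau')\, [o(\tau) - o(\tau')]\,
[\xi^2(\tau)\tilde\xi^2(\tau') - \xi^2(\tau')\tilde\xi^2(\tau)],
\]
which is non-negative when $\xi/\tilde\xi$ is non-decreasing. Equation (\ref{eq:sc}) now gives, for a given slope, $\sigma^2 \leq \bar\sigma^2$ and regular $b$,
\begin{equation}
O[\xi_2] \leq O[\xi] \leq O[\xi_3], \qquad O = Br,\ -a_L,\ -a_T,\ R_{L/T}. \label{eq:obs}
\end{equation}
For the branching ratio $Br$ the pointwise bounds are enough. These ranges are exact, and the same two functions (\ref{eq:xi23}) attain their ends for all four observables and every $\omega_{max}$.

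With the input $(\xi_1, \bar\rho^2)$ one uses the window (\ref{eq:window}). The branching ratio lies between its values for $\min(\xi_-, \xi_+)$ and $\max(\xi_-, \xi_+)$. For a ratio, $O[\xi] \geq \lambda$ holds whenever $\int dm\, (o - \lambda)\, \xi_\lambda^2 \geq 0$, where $\xi_\lambda$ is the lower edge of the window where $o > \lambda$ and the upper edge elsewhere. Exchanging the edges and reversing the inequalities gives an upper bound. This argument needs no monotonicity of $o$, so it applies equally when radiative corrections are included in Eq. (\ref{eq:amp}). The resulting bounds need not be attained, but they are close to optimal in our examples. For set A they give $5.58\% \leq Br \leq 5.79\%$, while $\xi_-$ and $\xi_+$ attain $5.61\%$ and $5.77\%$.

Table 2 lists the results for the three sets. To compare with Table 2 of Ref. \cite{cs}, we keep the parameters of that paper and omit radiative corrections. The $LF$ values lie in our intervals to the digits shown. At fixed input, the freedom of shape amounts at most to about $\pm 2\%$ in the branching ratio, $\pm 0.002$ in each asymmetry and $\pm 0.03$ in $R_{L/T}$. The corresponding spreads in Ref. \cite{cs} are $\pm 21\%$, $\pm 0.008$, $\pm 0.013$ and $\pm 0.12$. They arise almost entirely from the difference between the inputs A and B. Better low-recoil input can therefore remove most of them without any knowledge of the baryon wave function.

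Nothing in Section 3 depends on the flavour of the spectator quarks. The bounds on $\xi$ thus hold also for $\Xi_b \to \Xi_c + \ell \bar{\nu}_{\ell}$, with its own input and without recourse to $SU(3)$ symmetry.

\section{Conclusions}

We have shown that positivity alone carries low-recoil information on the baryon $IW$ function across the region of the $\Lambda_b \to \Lambda_c + \ell \bar{\nu}_{\ell}$ decay. The comparison principle (\ref{eq:main}) gives optimal bounds from any number of zero-recoil derivatives, with or without one value at finite recoil, provided the nodes computed from this input are regular. Its simplest cases are the window (\ref{eq:window}) and the exact ranges (\ref{eq:obs}) of the branching ratio, the two asymmetries and the longitudinal to transverse ratio. The $LF$ quark model is covered for all wave functions, and its form factors are dense among the admissible functions built from the principal series.

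A prediction for experiment must add the errors of the input, the radiative corrections and the second-order power corrections. Two questions remain open. One is how far positivity survives hard-gluon corrections in a given scheme. The other is the optimal window when the limit on the slope is replaced by a second value at finite recoil.

\section{Appendix}

{\em Proof of (A).} The limit at $\tau = 0$ follows from $S_y = \tau - y\tau^3/6 + \ldots$ Put $C_y = \partial_\tau S_y = \cos(\sqrt{y}\,\tau)$. Direct differentiation gives $R_a = (S_a - \tau C_a)/2a$ and $\partial_\tau R_a = -\partial_a C_a = \tau S_a/2$. Hence
\[
R_a^2\; \partial_\tau \frac{S_y - S_a}{R_a} = h(a) - h(y), \qquad
h(y) = \tfrac12 \tau S_a S_y - R_a C_y.
\]
We must show that $h$ has its global maximum at $y = a$. Rescaling $y$ and $a$ by $\tau^2$, we may put $\tau = 1$ and $a < \pi^2$. Write $h(y) = \alpha S_y - \beta C_y$, with $\alpha = S_a/2 > 0$ and $\beta = R_a > 0$.

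Let first $y < \pi^2$. Euler's product $S_y = \prod_{n \geq 1}(1 - y/n^2\pi^2)$ shows that
\[
l(y) \equiv R_y/S_y = \sum_{n \geq 1} \frac{1}{n^2\pi^2 - y}
\]
is increasing. Since $h'(y) = \frac12 S_a S_y\,[l(a) - l(y)]$, the maximum of $h$ on $y \leq \pi^2$ is at $a$. In particular $h(a) \geq h(\pi^2) = \beta > 0$.

Let now $y \geq \pi^2$. The Cauchy-Schwarz inequality gives
\begin{equation}
h(y)^2 \leq \beta^2 + \alpha^2/y \leq \beta^2 + \alpha^2/\pi^2. \label{eq:tail}
\end{equation}
On the other hand, $aS_a^2 + C_a^2 = 1$ implies
\[
a\,(\alpha S_a - \beta C_a)^2 + (\alpha C_a + a\beta S_a)^2 = \alpha^2 + a\beta^2,
\]
and the values of $\alpha$ and $\beta$ give $\alpha C_a + a\beta S_a = \alpha S_a$. Therefore
\begin{equation}
h(a)^2 = \beta^2 + \alpha^2\, (1 - S_a^2)/a. \label{eq:peak}
\end{equation}
By Euler's product, $S_a^2 \leq S_a \leq 1 - a/\pi^2$ for $0 < a < \pi^2$, and $S_a^2 \geq S_a \geq 1 - a/\pi^2$ for $a < 0$. In both cases $(1 - S_a^2)/a \geq 1/\pi^2$, and $a = 0$ follows by continuity. Equations (\ref{eq:tail}) and (\ref{eq:peak}) give $|h(y)| \leq h(a)$, which completes the proof.

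\medskip

{\em Proof of (B).} This is a standard property of totally positive kernels \cite{karlin}, which can be checked directly. The addition formula reads
\[
C_a(\tau - x)\, S_a(\tau - x') - S_a(\tau - x)\, C_a(\tau - x') = S_a(x - x').
\]
With $\tilde f = S_a * f$, $\tilde g = S_a * g$ and a dot for $\partial_\tau$, it gives
\begin{align*}
\dot{\tilde g}\, S_a - \tilde g\, \dot S_a &= \int_0^\tau dx\, S_a(x)\, g(x), \\
\dot{\tilde f}\, \tilde g - \tilde f\, \dot{\tilde g} &=
\iint_{0 < x' < x < \tau} dx\, dx'\, S_a(x - x')\, [f(x) g(x') - f(x') g(x)].
\end{align*}
Both right-hand sides are non-negative under the stated hypotheses.

\medskip

{\em Extended range and error bound.} If $M_j = M_j^*$ for $j \leq N - 1$, Eq. (\ref{eq:newton}) with $m = N$ gives
\begin{equation}
(-1)^N (\xi - \xi_N) \sinh\tau = \int d\nu(y) \prod_{i=1}^N (y - y_i)\; (G * S_y)(\tau), \label{eq:rem}
\end{equation}
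where the product is non-negative. We integrate by parts, as in P\'olya's criterion for positive Fourier transforms \cite{polya}. Since $G(0) = 0$ and $\int_0^x S_y = 2S_y^2(x/2)$,
\[
(G * S_y)(\tau) = 2\int_0^\tau dx\, \dot G(\tau - x)\, S_y^2(x/2).
\]
It thus suffices that $\dot G(x) \geq 0$ for $x \leq \tau$. By Eq. (\ref{eq:newton}), $(-1)^{N-1} \dot G$ is the divided difference of $y \mapsto C_y$ at the $N$ nodes. By the mean value theorem there is $y \in [y_1, y_N]$ such that, with $z = \sqrt{y}\,x$,
\[
(N-1)!\; \dot G(x) = (-\partial_y)^{N-1} C_y(x)
= \sqrt{\frac{\pi}{2}} \left(\frac{x^2}{2}\right)^{N-1} z^{3/2 - N} J_{N - 3/2}(z).
\]
This is non-negative whenever $z^2 \leq z_N^2$, negative $z^2$ included. The extended range follows.

Finally, $|S_y(x)| \leq \sinh x$ for all $y \geq -1$. The function $\ln(\sinh x / x)$ is convex and vanishes at $0$, so $\prod_i (\sinh x_i/x_i) \leq \sinh\tau/\tau$ for positive $x_i$ with sum $\tau$. The convolution of $N + 1$ copies of the function $x$ is $\tau^{2N+1}/(2N+1)!$. Hence $|G * S_y| \leq \tau^{2N} \sinh\tau/(2N+1)!$, and Eq. (\ref{eq:rem}) gives Eq. (\ref{eq:err}).

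\bigskip

\noindent {\bf Table 1}. Parameters of the bounds (\ref{eq:xipm}) for $\omega_1 = 1.2$, and the window at $\omega_{th} = 1.434$ ($M_{\Lambda_b} = 5.624$ GeV, $M_{\Lambda_c} = 2.285$ GeV). The last column is the value at $\omega_{th}$ of the published curve from which the input is taken.

\begin{center}
\begin{tabular}{|c|c|c|c|c|c|c|c|c|} \hline
Set & $\xi_1$ & $\bar\rho^2$ & $y_-$ & $y_+$ & $w$ & $\xi_-(\omega_{th})$ & $\xi_+(\omega_{th})$ & Curve \\ \hline
A & 0.70065 & 1.884  & 4.26 & 7.99 & 0.63 & 0.452 & 0.493 & 0.490 \\
B & 0.85454 & 0.8252 & 1.42 & 2.59 & 0.69 & 0.718 & 0.724 & 0.724 \\
C & 0.65520 & 2.20   & 5.17 & 8.70 & 0.68 & 0.381 & 0.424 & 0.412 \\ \hline
\end{tabular}
\end{center}

\bigskip

\noindent {\bf Table 2}. Bounds on the fully integrated observables for the inputs of Table 1, with $\Lambda = 0.75$ GeV, $|V_{cb}| = 0.040$, a $\Lambda_b$ lifetime of $1.24$ ps and no radiative corrections. The integrals were evaluated by hand with a three-point Gauss rule in $\tau$ on each side of $\omega_1$, with an estimated accuracy of one unit in the last digit. The rows labelled $LF$ are the ends of the corresponding intervals in Table 2 of Ref. \cite{cs}.

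\begin{center}
\begin{tabular}{|l|c|c|c|c|} \hline
 & $Br$ (\%) & $-a_L$ & $-a_T$ & $R_{L/T}$ \\ \hline
Set A             & 5.58--5.79 & 0.931--0.934 & 0.588--0.591 & 1.48--1.53 \\
$LF$, lower curve & 5.77       & 0.934        & 0.591        & 1.53 \\ \hline
Set B             & 8.89--8.93 & 0.950--0.950 & 0.617--0.617 & 1.76--1.77 \\
$LF$, upper curve & 8.93       & 0.950        & 0.617        & 1.77 \\ \hline
Set C             & 4.82--5.02 & 0.923--0.927 & 0.578--0.581 & 1.39--1.44 \\ \hline
\end{tabular}
\end{center}

\end{document}
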